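\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newcommand{\Rb}{{\mathbb{R}}}
\newcommand{\Nb}{{\mathbb{N}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ds}{\displaystyle}
\newcommand{\gn}{\nabla_{\!\varepsilon_n}}
\newcommand{\Mn}{M_{\varepsilon_n}}
\newcommand{\Sn}{\Sigma_{\varepsilon_n}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Integral representation for brittle thin films]
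{A short proof of the integral representation\\ for dimension reduction problems in $SBV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Babadjian identifies the $\Gamma$-limit of the Griffith
energy of a heterogeneous thin film, bending moment included, and
shows that its bulk density is that of the uncracked film. We give a
short proof of this theorem under the original hypotheses. The
density is built from Dirichlet problems on dyadic squares, and one
truncation argument compares any sequence of bounded energy with
these problems. The Sobolev and $SBV$ representations are obtained
together, without blow-up, equi-integrability or abstract
representation theorems.

\medskip
\noindent{\sc Keywords:} Dimension reduction, $\Gamma$-convergence,
brittle fracture, bending moment, Lipschitz truncation.

\medskip
\noindent{\sc 2020 Mathematics Subject Classification:} 49J45, 74K35,
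74R10.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A nonlinearly elastic membrane is the $\Gamma$-limit of
three-dimensional bodies of vanishing thickness, as Le Dret and
Raoult showed in \cite{LDR}. Let $\omega\subset\Rb^2$ be a bounded
open set, $I:=(-1/2,1/2)$ and $\Omega:=\omega\times I$, and write
$x=(x_\alpha,x_3)$. Once a film occupying $\omega\times\e I$ has been
stretched onto $\Omega$, its elastic energy per unit thickness reads
\begin{equation}\label{Sobolev}
\int_\Omega W_\e(x,\nabla_{\!\e}u)\,dx,\qquad
\nabla_{\!\e}u:=\Big(\nabla_\alpha u\,\Big|\,\frac1\e\nabla_3u\Big).
\end{equation}
The densities $W_\e$ have growth of order $p>1$, and their dependence
on $\e$ and $x$ is arbitrary. In this generality, an integral
representation of the $\Gamma$-limits of \eqref{Sobolev} was obtained
in \cite{BFF}. A finer model, introduced in \cite{BFM}, also keeps
track of the weak limit $\overline b$ of the {\it bending moments}
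\[
M_\e u:=\frac1\e\int_I\nabla_3u(\cdot,x_3)\,dx_3 .
\]

If the film is brittle, $u$ is a special function of bounded
variation, and the area of its jump set $S_u$ is part of the energy.
In the stretched variables this gives
\begin{equation}\label{SBV}
\int_\Omega W_\e(x,\nabla_{\!\e}u)\,dx+\Sigma_\e(u),\qquad
\Sigma_\e(u):=\int_{S_u}\Big|\Big((\nu_u)_\alpha\,\Big|\,\frac1\e(\nu_u)_3\Big)\Big|\,d\HH^2 .
\end{equation}
Babadjian \cite[Theorems~5.1 and~6.1]{B} proved that, along a
subsequence, \eqref{Sobolev} and \eqref{SBV} $\Gamma$-converge
respectively to
\[
\int_\omega W^*(x_\alpha,\nabla_\alpha u|\overline b)\,dx_\alpha
\qquad\text{and}\qquad
\int_\omega W^*(x_\alpha,\nabla_\alpha u|\overline b)\,dx_\alpha+\HH^1(S_u),
\]
with one and the same density $W^*$. Surface energies growing
linearly with the jump had been studied earlier in \cite{BraFo}.

The proof in \cite{B} applies the localization method twice, first in
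Sobolev spaces and then in $SBV$. Its lower bound is a blow-up
argument which needs two further tools. One is a decomposition lemma
for scaled gradients in $SBV$, extending \cite{BF,BZ} and deduced
from a result of Larsen \cite{L}. The other is an auxiliary
$\Gamma$-convergence theorem for the blown-up densities, followed by
a diagonalization based on the metrizability of $\Gamma$-convergence.
Localization and blow-up also underlie the separation of bulk and
surface effects on a fixed domain \cite{GP,CDSZ,FPS}. The elementary
lower semicontinuity proof in \cite{CFI} and the membrane theory in
\cite{ARS} deal with a single integrand. We are not aware of another
proof of Babadjian's theorem.

\medskip

The purpose of this note is to prove both representations (Theorem
\ref{main}) by one direct argument. It rests on three observations.

First, the blow-up serves to make the jump set small, whereas it is
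enough to make the jumps small. If $u_n\to u$ in $L^1$, we cut the
difference $u_n-u$ at a height $\delta_n\to0$. This changes it on a
set of vanishing measure, and the singular part of its derivative
becomes $O(\delta_n)$. It does not matter whether $u$ is cracked or
unbounded.

Second, a thin box is convex, and Lipschitz truncation holds on all
convex sets with the same constant. With a good choice of the
truncation level, $u_n-u$ is thus replaced on any fixed box by a
Lipschitz map vanishing on the lateral boundary, at no cost in the
limit.

Third, the minimum values of the corresponding Dirichlet problems on
dyadic squares form a bounded submartingale. We define $W^*$ as its
limit. The upper bound is then obtained by putting almost minimizers
side by side and adding them to $u$, and the lower bound by summing
over the squares.

\medskip

The individual devices have a history. Lipschitz truncation was
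brought to semicontinuity problems by Acerbi and Fusco \cite{AF}, and
was combined in $SBV$ with a truncation of the values by Ambrosio
\cite{A}; see also Kristensen \cite{K}. Our proof on convex sets is
the usual one for doubling spaces with a Poincar\'e inequality
\cite{HK}. The closest antecedent of Proposition \ref{replace} is
\cite[Lemma~3.1]{MMS}, where Mora, M\"uller and Schultz truncate
Sobolev maps on thin strips, uniformly in the thickness, with the
logarithmic choice of level that we use; see also \cite{DMS}. Cutting
$u_n-u$ at a small height is familiar in nonlinear elliptic equations
\cite{BM}. The recovery of an integrand from minimum values is due to
Dal Maso and Modica \cite{DMM} and was developed in \cite{BFMg,AHM},
and our Dirichlet problem is modelled on the cell formula of
\cite{BFM}. As in \cite{B}, we pass to quasiconvex envelopes to gain
a Lipschitz estimate. What we contribute is the way these devices are
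combined, on squares of fixed size.

Section \ref{notation} fixes the notations and states the two
classical theorems that we quote besides textbook material; no result
of \cite{B} is used. The truncation argument is in Section
\ref{truncation} and the density $W^*$ is constructed in Section
\ref{density}. The main theorem is stated and proved in Section
\ref{representation}, and Section \ref{nobending} removes the bending
moment.

\section{Notations and preliminaries}\label{notation}

\noindent No regularity is required of $\omega$. We fix
$1<p<+\infty$, $0<\beta'\le\beta<+\infty$, a sequence
$\{\e_n\}\searrow0^+$ and Carath\'eodory functions
$W_\e:\Omega\times\Rb^{3\times3}\to[0,+\infty)$ such that
\begin{equation}\label{growth}
\beta'|\xi|^p\le W_\e(x,\xi)\le\beta(1+|\xi|^p)
\quad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\Rb^{3\times3}.
\end{equation}
The Lebesgue measure of a set $E$ is $|E|$, and $\|\cdot\|_p$ is the
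$L^p$ norm on the domain at hand. Constants $C$ never depend on $n$.

If $A\subset\omega$ is open, $\D_k(A)$ is the finite family of open
dyadic squares of side $2^{-k}$ contained in $A$, and $A_k$ is their
union. For $F\in L^q(A)$, $1\le q<+\infty$, we write $F_Q$ for the
mean of $F$ on $Q$ and set $F_k:=\sum_{Q\in\D_k(A)}F_Q\,\chi_Q$. Then
$\chi_{A_k}\to1$ a.e. in $A$ and $F_k\to F$ in $L^q(A)$.

For $BV$ functions we follow \cite{AFP}. The space $SBV^p$ consists
of the $SBV$ maps whose approximate gradient is in $L^p$ and whose
jump set has finite Hausdorff measure of codimension one. Recall that
$\nabla u=\nabla v$ a.e. on $\{u=v\}$. If
$u\in SBV^p(A\times I;\Rb^3)$, then $\e\Sigma_\e(u)$ is the area of
the jump set of $y\mapsto u(y_\alpha,y_3/\e)$ in $A\times\e I$. In
particular $\Sigma_\e$ is subadditive, and it is unchanged by the
addition of a Sobolev map. Maps on $A$ are identified with maps on
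$A\times I$ such that $D_3u=0$; for these, $M_\e u=0$ and
$\Sigma_\e(u)=\HH^2(S_u\times I)=\HH^1(S_u)$.

Let $T_t:\Rb^3\to[-t,t]^3$ be the truncation of each component at
$\pm t$. By the chain rule \cite[Theorem~3.99]{AFP}, if $u\in SBV^p$
then $T_tu\in SBV^p$, each row of $\nabla(T_tu)$ is either zero or
the same row of $\nabla u$, and $T_tu$ jumps only on $S_u$, by at
most $4t$.

Ambrosio's closure theorem \cite[Theorem~4.36]{AFP} will be used only
to identify the domain and the surface term of the limit. We need the
case where the limit is known to be in $BV$.

\begin{thm}\label{closure}
Let $\{u_n\}\subset SBV^p(\Omega;\Rb^3)$ converge in $L^1$ to
$u\in BV(\Omega;\Rb^3)$, with $\|\nabla u_n\|_p+\HH^2(S_{u_n})\le C$.
Then $u\in SBV^p(\Omega;\Rb^3)$ and
$\HH^2(S_u)\le\liminf_n\HH^2(S_{u_n})$.
\end{thm}

The relaxation theorem for a single functional in Sobolev spaces
(\cite{AF}, \cite[Section~9.2]{D}) is needed only because no uniform
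modulus of continuity is assumed for $W_\e(x,\cdot)$.

\begin{thm}\label{relaxation}
Let $U\subset\Rb^3$ be bounded and open, and let $f\ge0$ be a
Carath\'eodory function on $U\times\Rb^{3\times3}$ with
$c^{-1}|\xi|^p-a(y)\le f(y,\xi)\le c|\xi|^p+a(y)$, where $c>0$ and
$a\in L^1(U)$. Then its quasiconvex envelope $f^{qc}$ with respect to
$\xi$ is a Carath\'eodory function, and there are
$\varphi_j\in W^{1,p}_0(U;\Rb^3)$ such that $\varphi_j\to0$ in $L^p$
and $\int_Uf(y,\nabla\varphi_j)\,dy\to\int_Uf^{qc}(y,0)\,dy$.
\end{thm}

By density, the $\varphi_j$ may be taken in $C_c^\infty$. For
$G\in L^p(A\times I;\Rb^{3\times3})$ we set
\[
\E_n(G,A):=\int_{A\times I}W^{qc}_{\e_n}(x,G(x))\,dx .
\]
The envelope $W^{qc}_{\e_n}\le W_{\e_n}$ satisfies \eqref{growth}.
Being separately convex, it is $p$-Lipschitz with a constant
depending only on $p$ and $\beta$ \cite[Proposition~2.32]{D}, so that
by H\"older's inequality
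\begin{equation}\label{lip}
|\E_n(G,A)-\E_n(G',A)|\le
C\big(|A|^{1/p}+\|G\|_p+\|G'\|_p\big)^{p-1}\|G-G'\|_p .
\end{equation}
Given $n$ and $G$, apply Theorem \ref{relaxation} on
$A\times\e_nI$ to $f(y,\xi):=W_{\e_n}(x,G(x)+\xi)$, where
$x=(y_\alpha,y_3/\e_n)$. We find
$\varphi\in C_c^\infty(A\times I;\Rb^3)$ such that
\begin{equation}\label{relax}
\|\varphi\|_p\le\frac1n,\qquad
\int_{A\times I}W_{\e_n}(x,G+\gn\varphi)\,dx\le\E_n(G,A)+\frac1n .
\end{equation}

\section{Truncation of approximate scaled gradients}\label{truncation}

\noindent This section contains the passage from $SBV$ maps to
Lipschitz maps. Note that the surface energies are only assumed to be
bounded.

\begin{proposition}\label{replace}
Let $Q\subset\Rb^2$ be an open square and let
$\{v_n\}\subset SBV^p(Q\times I;\Rb^3)$ satisfy $v_n\to0$ in $L^1$
and $\|\gn v_n\|_p+\Sn(v_n)\le C$. Then there are Lipschitz maps
$z_n:Q\times I\to\Rb^3$, vanishing on $\partial Q\times I$, such that
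\begin{equation}\label{small}
\int_{\{z_n\ne v_n\}}\big(1+|\gn z_n|^p\big)\,dx\to0 .
\end{equation}
In particular, $\{\gn z_n\}$ is bounded in $L^p$ and
$\gn z_n-\gn v_n\to0$ in $L^1$.
\end{proposition}

We begin with the Lipschitz truncation on convex sets.

\begin{lemma}\label{convex}
There is an absolute constant $C$ with the following property. If
$K\subset\Rb^3$ is bounded, open and convex, $v\in BV(K;\Rb^3)$ and
$\lambda>0$, then there is a $C\lambda$-Lipschitz map $w:K\to\Rb^3$
such that
\[
|\{w\ne v\}|\le\frac C\lambda
\bigg(\int_{\{|\nabla v|>\lambda\}}|\nabla v|\,dx+|D^sv|(K)\bigg).
\]
\end{lemma}

\begin{proof}
For $x\in K$ let $K_r(x):=K\cap B(x,r)$, and let $v_{x,r}$ be the
mean of $v$ on this set. Convexity gives
\begin{equation}\label{doubling}
|K_{tr}(x)|\le t^3|K_r(x)|\quad(t\ge1),\qquad
\int_{K_r(x)}|v-v_{x,r}|\,dy\le16\,r\,|Dv|(K_r(x)).
\end{equation}
Indeed, the homothety of center $x$ and ratio $1/t$ maps $K_{tr}(x)$
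into $K_r(x)$. Moreover, for $U:=K_r(x)$ and smooth $v$,
\begin{align*}
\int_U\!\int_U|v(y)-v(y')|\,dy\,dy'
&\le4r\int_0^{1/2}\!\!\int_U\!\int_U|\nabla v((1-s)y+sy')|\,dy\,dy'\,ds\\
&\le16\,r\,|U|\int_U|\nabla v|\,dy,
\end{align*}
and the case of $v\in BV$ follows by strict approximation.

Set $\mu:=\chi_{\{|\nabla v|>\lambda\}}|\nabla v|\,\LL^3+|D^sv|$, so
that $|Dv|\le\lambda\LL^3+\mu$. Let $E$ be the set of $x\in K$ such
that $\mu(K_r(x))>\lambda|K_r(x)|$ for some $r>0$, which can be taken
at most $\diam K$. Vitali's covering lemma and the first inequality
in \eqref{doubling} yield $|E|\le5^3\mu(K)/\lambda$.

If $x\in K\setminus E$, the second inequality in \eqref{doubling}
shows that the mean of $|v-v_{x,r}|$ on $K_r(x)$ is at most
$32\lambda r$, for every $r>0$. Hence
$|v_{x,r/2}-v_{x,r}|\le C\lambda r$, and summing over dyadic radii
gives $|v(x)-v_{x,r}|\le C\lambda r$ when $x$ is a Lebesgue point.
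Let $y\in K\setminus E$ be another Lebesgue point and $r:=|x-y|$.
Since $K_r(y)\subset K_{2r}(x)\subset K_{3r}(y)$, the set $K_r(y)$
fills at least $1/27$ of $K_{2r}(x)$, and so
$|v_{y,r}-v_{x,2r}|\le C\lambda r$. Therefore
$|v(x)-v(y)|\le C\lambda|x-y|$. We take for $w$ a Lipschitz extension
of the restriction of $v$ to its Lebesgue points in $K\setminus E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{replace}]
Let $g_n:=|\gn v_n|$ and $\delta_n:=\|v_n\|_1^{1/2}+1/n$. Then
$\delta_n\to0$ and $|\{|v_n|>\delta_n\}|\le\delta_n$. We may assume
that $\delta_n<1$, and we take any $L_n\to+\infty$ with
$1<L_n\le\delta_n^{-1/(2p)}$. By Fubini's theorem,
\[
\int_1^{L_n}\bigg(\lambda^{p-1}\int_{\{g_n>\lambda\}}g_n\,dx\bigg)\frac{d\lambda}\lambda
\le\frac1{p-1}\int_{Q\times I}g_n^p\,dx\le C,
\]
so there is $\lambda_n\in[1,L_n]$ such that
\begin{equation}\label{level}
\lambda_n^{p-1}\int_{\{g_n>\lambda_n\}}g_n\,dx\le\frac C{\log L_n}.
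\end{equation}

Apply Lemma \ref{convex} on $K=Q\times\e_nI$, at level $\lambda_n$,
to the map $y\mapsto T_{\delta_n}v_n(y_\alpha,y_3/\e_n)$. The
singular part of its derivative has mass at most
$4\delta_n\e_n\Sn(v_n)\le C\delta_n\e_n$. Going back to $Q\times I$
divides volumes by $\e_n$, and we obtain a Lipschitz map $w_n$ with
\[
|\gn w_n|\le C\lambda_n,\qquad
|\{w_n\ne T_{\delta_n}v_n\}|\le
\frac C{\lambda_n}\int_{\{g_n>\lambda_n\}}g_n\,dx+C\delta_n .
\]
Define
\[
z_n(x):=\min\Big\{1,\frac{\dist(x_\alpha,\partial Q)}{\delta_n}\Big\}\,T_{\delta_n}w_n(x).
\]
The first factor does not depend on $x_3$ and the second is bounded
by $2\delta_n$, so $|\gn z_n|\le C\lambda_n$. Furthermore $z_n=v_n$
unless $w_n\ne T_{\delta_n}v_n$, or $|v_n|>\delta_n$, or
$\dist(x_\alpha,\partial Q)<\delta_n$. The last two conditions define
sets of measure at most $C\delta_n$. By \eqref{level}, the integral
in \eqref{small} is thus bounded by
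\[
C\lambda_n^p\,|\{z_n\ne v_n\}|\le\frac C{\log L_n}+CL_n^p\delta_n\to0 .
\]
The last assertion follows from \eqref{small} and H\"older's
inequality, because $\gn z_n=\gn v_n$ a.e. on $\{z_n=v_n\}$.
\end{proof}

\begin{rmk}
Although we shall not need it, the decomposition lemma
\cite[Theorem~4.1]{B} follows from this proof. Let $\omega$ be
Lipschitz, and let $u_n\to u\in W^{1,p}(\omega;\Rb^3)$ in $L^1$ with
$\|\gn u_n\|_p+\Sn(u_n)\le C$. Extend $v_n:=u_n-u$ by zero to
$Q\times I$, where $Q\supset\overline\omega$; this adds at most
$\HH^1(\partial\omega)$ to $\Sn(v_n)$. Along a subsequence,
$\ell_j:=\lim_n\int\min\{g_n,j\}^p$ exists for all $j\in\Nb$, and
$\ell_j\nearrow\ell<+\infty$. If $L_n$ grows slowly enough, then
$h_n:=\min\{g_n,L_n\}^p$ satisfies $\limsup_n\int h_n\le\ell$. Hence
$\limsup_n\int(h_n-j^p)^+\le\ell-\ell_j$, and $\{h_n\}$ is
equi-integrable. So is $\{|\gn z_n|^p\}$, by \eqref{small} and since
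$|\gn z_n|^p\le Ch_n$ on $\{z_n=v_n\}$. Take Lipschitz maps
$\tilde u_n\to u$ in $W^{1,p}(\omega;\Rb^3)$ with
$|\{\tilde u_n\ne u\}|\to0$ \cite[Section~6.6.3]{EG}. The Lipschitz
maps $\tilde u_n+z_n$ converge to $u$ in $L^p$ and agree with $u_n$
outside sets of vanishing measure. Their scaled gradients are
$p$-equi-integrable and have the same weak limits as $\gn u_n$.
\end{rmk}

\section{Construction of the effective bulk energy}\label{density}

\noindent For a dyadic square $Q\subset\omega$, let $Z(Q)$ be the
space of Lipschitz maps $z:Q\times I\to\Rb^3$ such that $z=0$ on
$\partial Q\times I$ and $\int_{Q\times I}\nabla_3z\,dx=0$. For
$\xi\in\Rb^{3\times3}$ we define
\[
m_n(Q,\xi):=\frac1{|Q|}\,\inf_{z\in Z(Q)}\E_n(\xi+\gn z,Q).
\]

\begin{proposition}\label{cell}
Along a subsequence of $\{\e_n\}$, the limit
$m(Q,\xi):=\lim_nm_n(Q,\xi)$ exists for all $Q$ and $\xi$. Moreover,
there is a Carath\'eodory function $W^*$ on
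$\omega\times\Rb^{3\times3}$, obeying the bounds in \eqref{growth},
such that for every open set $A\subset\omega$ and every
$F\in L^p(A;\Rb^{3\times3})$,
\begin{equation}\label{sums}
\lim_{k\to+\infty}\sum_{Q\in\D_k(A)}|Q|\,m(Q,F_Q)
=\int_AW^*(x_\alpha,F(x_\alpha))\,dx_\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Let $Q_1,\dots,Q_4$ be the dyadic children of $Q$. With $C$ depending
only on $p$, $\beta$ and $\beta'$, we have
\begin{gather}
\beta'|\xi|^p\le m_n(Q,\xi)\le\beta(1+|\xi|^p),\label{m1}\\
|m_n(Q,\xi)-m_n(Q,\xi')|\le C(1+|\xi|+|\xi'|)^{p-1}|\xi-\xi'|,\label{m2}\\
m_n(Q,\xi)\le\frac14\sum_{i=1}^4m_n(Q_i,\xi).\label{m3}
\end{gather}
The lower bound in \eqref{m1} is Jensen's inequality, since $\gn z$
has zero mean for $z\in Z(Q)$, and the upper bound comes from $z=0$.
Any competitor for $m_n(Q,\xi)$ which does at least as well as $z=0$
satisfies $\|\xi+\gn z\|_p\le C(1+|\xi|)|Q|^{1/p}$. Using it for
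$m_n(Q,\xi')$, and then exchanging $\xi$ and $\xi'$, we get
\eqref{m2} from \eqref{lip}. Finally, elements of
$Z(Q_1),\dots,Z(Q_4)$ fit together into an element of $Z(Q)$, which
gives \eqref{m3}.

Choose a subsequence along which $m_n(Q,\xi)$ converges for every $Q$
and every rational $\xi$. By \eqref{m2} it converges for every $\xi$,
and $m$ inherits \eqref{m1}--\eqref{m3}. Put
\[
W^k(x_\alpha,\xi):=\sum_{Q\in\D_k(\omega)}m(Q,\xi)\,\chi_Q(x_\alpha).
\]
By \eqref{m1} and \eqref{m3}, on each square of $\D_j(\omega)$ the
sequence $\{W^k(\cdot,\xi)\}_{k\ge j}$ is a uniformly bounded
submartingale for the dyadic filtration. It therefore converges a.e.,
by Doob's theorem \cite[Chapter~11]{W}. Using rational $\xi$ and
\eqref{m2} once more, we see that for a.e. $x_\alpha\in\omega$ the
limit $W^*(x_\alpha,\xi):=\lim_kW^k(x_\alpha,\xi)$ exists for all
$\xi$ and satisfies \eqref{m1} and \eqref{m2}. The sum in
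\eqref{sums} equals $\int_{A_k}W^k(x_\alpha,F_k)\,dx_\alpha$. By
\eqref{m2} and H\"older's inequality, replacing $F_k$ by $F$ in this
integral produces an error which tends to zero, and dominated
convergence concludes the proof.
\end{proof}

\section{Integral representation in Sobolev spaces and in $SBV$ with
the bending moment}\label{representation}

\noindent For an open set $A\subset\omega$, define on
$L^p(A\times I;\Rb^3)\times L^p(A;\Rb^3)$
\[
\J_\e(u,\overline b,A):=
\begin{cases}
\ds\int_{A\times I}W_\e(x,\nabla_{\!\e}u)\,dx
&\text{if }u\in W^{1,p}(A\times I;\Rb^3),\ \overline b=M_\e u,\\
+\infty&\text{otherwise,}
\end{cases}
\]
and define on $BV(\Omega;\Rb^3)\times L^p(\omega;\Rb^3)$
\[
\G_\e(u,\overline b):=
\begin{cases}
\ds\int_\Omega W_\e(x,\nabla_{\!\e}u)\,dx+\Sigma_\e(u)
&\text{if }u\in SBV^p(\Omega;\Rb^3),\ \overline b=M_\e u,\\
+\infty&\text{otherwise.}
\end{cases}
\]
The subscripts $s$ and $w$ below refer to the strong and weak
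topologies. A bound on either energy confines $\overline b$ to a ball
of $L^p$, where the weak topology is metrizable, so
$\Gamma$-convergence has its usual sequential meaning. The following
statement comprises Theorems 5.1 and 6.1 of \cite{B}.

\begin{thm}\label{main}
Assume \eqref{growth}. Every sequence $\{\e_n\}\searrow0^+$ has a
subsequence for which the following holds, with a single
Carath\'eodory function
$W^*:\omega\times\Rb^{3\times2}\times\Rb^3\to[0,+\infty)$.
\begin{itemize}
\item[(i)] For every open set $A\subset\omega$, the functionals
$\J_{\e_n}(\cdot,\cdot,A)$ $\Gamma$-converge in
$L^p_s(A\times I;\Rb^3)\times L^p_w(A;\Rb^3)$ to
\[
\J(u,\overline b,A):=
\begin{cases}
\ds\int_AW^*(x_\alpha,\nabla_\alpha u|\overline b)\,dx_\alpha
&\text{if }u\in W^{1,p}(A;\Rb^3),\\
+\infty&\text{otherwise.}
\end{cases}
\]
\item[(ii)] The functionals $\G_{\e_n}$ $\Gamma$-converge in
$L^1_s(\Omega;\Rb^3)\times L^p_w(\omega;\Rb^3)$ to
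\[
\G(u,\overline b):=
\begin{cases}
\ds\int_\omega W^*(x_\alpha,\nabla_\alpha u|\overline b)\,dx_\alpha+\HH^1(S_u)
&\text{if }u\in SBV^p(\omega;\Rb^3),\\
+\infty&\text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{thm}

We take the subsequence and the density of Proposition \ref{cell}. In
the next two lemmas, which serve for both (i) and (ii), we fix an
open set $A\subset\omega$, $u\in SBV^p(A;\Rb^3)$ and
$\overline b\in L^p(A;\Rb^3)$, and we write
$F:=(\nabla_\alpha u|\overline b)$.

\subsection{The upper bound}

The recovery sequence is a Sobolev perturbation of $u$, so it has the
same crack as $u$.

\begin{lemma}\label{upper}
There are $\phi_n\in W^{1,p}(A\times I;\Rb^3)$ such that
$\phi_n\to0$ in $L^p$, $\Mn\phi_n\wto\overline b$ in $L^p$ and
\[
\limsup_{n\to+\infty}\int_{A\times I}W_{\e_n}\big(x,\gn(u+\phi_n)\big)\,dx
\le\int_AW^*(x_\alpha,F)\,dx_\alpha .
\]
\end{lemma}

\begin{proof}
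For each $Q\in\D_k(A)$ choose an element of $Z(Q)$ which realizes
$m_n(Q,F_Q)$ up to $1/n$. Together, and extended by zero outside
$A_k\times I$, these maps form a Lipschitz map $z_{n,k}$ with
\[
\limsup_{n\to+\infty}\E_n(F_k+\gn z_{n,k},A)
\le\sum_{Q\in\D_k(A)}|Q|\,m(Q,F_Q)+\beta|A\setminus A_k| .
\]
By \eqref{sums}, if $k_n\to+\infty$ slowly enough, then
$z_n:=z_{n,k_n}$ satisfies
\begin{equation}\label{diag}
\limsup_{n\to+\infty}\E_n(F_{k_n}+\gn z_n,A)\le\int_AW^*(x_\alpha,F)\,dx_\alpha .
\end{equation}
By coercivity $\gn z_n$, and hence $\Mn z_n$, is bounded in $L^p$.
Poincar\'e's inequality on each square gives
$\|z_n\|_p\le2^{-k_n}\|\nabla_\alpha z_n\|_p\to0$. Also
$\Mn z_n\wto0$: as $\Mn z_n$ has zero mean on each square of
$\D_{k_n}(A)$, for every $h\in L^{p/(p-1)}(A;\Rb^3)$ we have
\[
\int_A\Mn z_n\cdot h\,dx_\alpha=\int_A\Mn z_n\cdot(h-h_{k_n})\,dx_\alpha\to0 .
\]

Let $b_n\in C_c^\infty(A;\Rb^3)$ converge to $\overline b$ in $L^p$,
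so slowly that $\e_n\|\nabla_\alpha b_n\|_p\to0$, and set
\[
G_n:=\gn(u+\e_nx_3b_n+z_n)
=(\nabla_\alpha u+\e_nx_3\nabla_\alpha b_n\,|\,b_n)+\gn z_n .
\]
Then $G_n-(F_{k_n}+\gn z_n)\to0$ in $L^p$, so by \eqref{lip} the
bound \eqref{diag} also holds for $\E_n(G_n,A)$. Let $\varphi_n$ be
given by \eqref{relax} with $G=G_n$. Since it has compact support,
$\Mn\varphi_n=0$. Thus $\phi_n:=\e_nx_3b_n+z_n+\varphi_n$ has all the
required properties.
\end{proof}

\subsection{The lower bound}

Here Proposition \ref{replace} turns $u_n-u$ into a competitor for
the Dirichlet problem on each square.

\begin{lemma}\label{lower}
Let $\{u_n\}\subset SBV^p(A\times I;\Rb^3)$ satisfy $u_n\to u$ in
$L^1$, $\Mn u_n\wto\overline b$ in $L^p$ and
$\|\gn u_n\|_p+\Sn(u_n)\le C$. Then
\[
\liminf_{n\to+\infty}\int_{A\times I}W_{\e_n}(x,\gn u_n)\,dx
\ge\int_AW^*(x_\alpha,F)\,dx_\alpha .
\]
\end{lemma}

\begin{proof}
Fix $k$ and $Q\in\D_k(A)$, and consider on $Q\times I$ the maps
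\[
v_n:=u_n-u-\e_nx_3\overline b_Q,\qquad
\gn v_n=\gn u_n-(\nabla_\alpha u\,|\,\overline b_Q).
\]
Since $\Sn(v_n)\le\Sn(u_n)+\HH^1(S_u)$, Proposition \ref{replace}
applies and provides maps $z_n$. As
$\int_Q\Mn v_n\,dx_\alpha=\int_Q(\Mn u_n-\overline b)\,dx_\alpha\to0$
and $\gn z_n-\gn v_n\to0$ in $L^1$, the vectors
$c_n:=\int_Q\Mn z_n\,dx_\alpha$ tend to zero. Fix
$\psi\in C_c^\infty(Q)$ with integral one. Then
$z_n-\e_nx_3\psi(x_\alpha)c_n$ belongs to $Z(Q)$, and its scaled
gradient differs from $\gn z_n$ by a term which tends to zero
uniformly. Using first \eqref{lip}, and then \eqref{small} with the
growth condition, we get as $n\to+\infty$
\[
|Q|\,m_n(Q,F_Q)\le\E_n(F_Q+\gn z_n,Q)+o(1)\le\E_n(F_Q+\gn v_n,Q)+o(1).
\]
On $Q\times I$ we have $F_Q+\gn v_n=\gn u_n+R_k$, where
$R_k:=\big((\nabla_\alpha u)_k-\nabla_\alpha u\,\big|\,0\big)$ tends
to zero in $L^p(A;\Rb^{3\times3})$. We sum over the finitely many
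squares of $\D_k(A)$ and use \eqref{lip} again:
\begin{align*}
\sum_{Q\in\D_k(A)}|Q|\,m(Q,F_Q)
&\le\liminf_{n\to+\infty}\E_n(\gn u_n+R_k,A)\\
&\le\liminf_{n\to+\infty}\E_n(\gn u_n,A)+C\|R_k\|_p,
\end{align*}
with $C$ independent of $k$. Since $W^{qc}_{\e_n}\le W_{\e_n}$, the
lemma follows from \eqref{sums} by letting $k\to+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Whenever the limit functional is finite, the maps $u+\phi_n$ of Lemma
\ref{upper} form a recovery sequence, because
$\Mn(u+\phi_n)=\Mn\phi_n$ and $\Sn(u+\phi_n)=\HH^1(S_u)$.

For the liminf inequalities, let $(u_n,\overline b_n)$ converge to
$(u,\overline b)$. Passing to a further subsequence changes neither
$m$ nor $W^*$, so we may assume that the energies are bounded and
converge. Then $\overline b_n=\Mn u_n$ and
$\|\gn u_n\|_p+\Sn(u_n)\le C$.

In case (i), $\{u_n\}$ is bounded in $W^{1,p}(A\times I;\Rb^3)$ and
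$\|\nabla_3u_n\|_p\le C\e_n$. Hence $u\in W^{1,p}(A;\Rb^3)$, and
Lemma \ref{lower} gives the result.

In case (ii), $|\nabla u_n|\le|\gn u_n|$ and
$\HH^2(S_{u_n})\le\Sn(u_n)$ once $\e_n\le1$, so Theorem \ref{closure}
applies. Moreover, for every $t>0$,
\[
|D_3(T_tu_n)|(\Omega)\le\int_\Omega|\nabla_3u_n|\,dx
+4t\int_{S_{u_n}}|(\nu_{u_n})_3|\,d\HH^2\le C(1+t)\e_n .
\]
Thus $D_3(T_tu)=0$ for every $t$, and so $D_3u=0$. It follows that
$u\in SBV^p(\omega;\Rb^3)$ and $\HH^1(S_u)\le\liminf_n\Sn(u_n)$.
Adding the inequality of Lemma \ref{lower} with $A=\omega$ completes
the proof. \qed

\begin{rmk}
The space $Z(Q)$ contains $C_c^\infty(Q\times I;\Rb^3)$, so by
\eqref{relax} the envelope may be dropped from the definition of
$m_n$. If $Q^k$ denotes the dyadic square of side $2^{-k}$ containing
$x_\alpha$, we have therefore obtained, for a.e. $x_\alpha\in\omega$
and all $\xi$, the formula
\[
W^*(x_\alpha,\xi)=\lim_{k\to+\infty}\lim_{n\to+\infty}\,
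\inf_{z\in Z(Q^k)}\frac1{|Q^k|}\int_{Q^k\times I}W_{\e_n}(y,\xi+\gn z)\,dy .
\]
\end{rmk}

\section{The limit without bending moment}\label{nobending}

\noindent We close by deducing \cite[Theorem~7.3]{B}, in the same way
as in that paper. For $u\in BV(\Omega;\Rb^3)$, let $\F_\e(u)$ be the
energy \eqref{SBV} if $u\in SBV^p(\Omega;\Rb^3)$, and $+\infty$
otherwise. Set
\[
\widehat W(x_\alpha,\overline\xi):=\min_{z\in\Rb^3}W^*(x_\alpha,\overline\xi|z),
\qquad\overline\xi\in\Rb^{3\times2}.
\]

\begin{thm}
Along the subsequence of Theorem \ref{main}, $\F_{\e_n}$
$\Gamma$-converges in $L^1_s(\Omega;\Rb^3)$ to the functional equal
to
\[
\int_\omega\widehat W(x_\alpha,\nabla_\alpha u)\,dx_\alpha+\HH^1(S_u)
\]
on $SBV^p(\omega;\Rb^3)$ and to $+\infty$ elsewhere. The same holds
for the energies \eqref{Sobolev} in $L^p_s(\Omega;\Rb^3)$, with
$W^{1,p}$ in place of $SBV^p$.
\end{thm}

\begin{proof}
Along a sequence of bounded energy the bending moments have a weakly
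convergent subsequence, so the lower bounds follow from Theorem
\ref{main} and $W^*\ge\widehat W$. For the upper bounds, select a
measurable minimizer $\overline b(x_\alpha)$ of
$W^*(x_\alpha,\nabla_\alpha u(x_\alpha)|\,\cdot\,)$
\cite[Chapter~VIII, Theorem~1.2]{ET}. Then
$\beta'|\overline b|^p\le\beta(1+|\nabla_\alpha u|^p)$, so
$\overline b\in L^p(\omega;\Rb^3)$, and we take the recovery sequence
of $(u,\overline b)$.
\end{proof}

\end{document}
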